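\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ch}{ch}

\title{The Index Pairing of a Connes-Landi Deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yamashita's theorem that Connes-Landi deformation preserves the pairing of a spectral triple with $K$-theory. The original and the deformed algebra are placed in one $C^*$-algebra which is its own deformation, and there the statement is checked on generators.
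\end{abstract}

\maketitle

\section{Introduction}

Suppose that the torus $\T^2=(\R/\Z)^2$ acts by isometries on a closed spin manifold $M$. Connes and Landi \cite{CL} twisted the product of $C^\infty(M)$ by a phase, depending on a real number $\theta$ and on the weights of the two factors, and found that the Dirac operator still defines a spectral triple over the twisted algebra. Their recipe turns any spectral triple $(\cA,H,D)$ with a smooth $\T^2$-symmetry into a new triple $(\cA_\theta,H,D)$. The $C^*$-closures $A$ and $A_\theta$ have isomorphic $K$-groups by a result of Rieffel \cite{Ri}.

Yamashita \cite[Theorem 3]{Ya} proved that the Chern-Connes characters of the two triples give the same map on $K_0$, when the groups are identified by a natural isomorphism $\Lambda_\theta\colon K_0(A_\theta)\to K_0(A)$. He transports cyclic cocycles through smooth crossed products, finds that the pairing is affine in $\theta$, and concludes by integrality. His closing remark records an argument of Higson, which is the shortest earlier one that we know. There the crossed products for all parameters in $[0,1]$ are assembled into one algebra, a Kasparov module with coefficients in $C[0,1]$ is built over it, and the evaluation maps are used as $KK$-equivalences. Sangha \cite[Section 5.2]{Sa} argues in a similar way with the continuous field of Rieffel deformations. An extension to deformations by group cocycles is given in \cite{Ya2}.

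In this paper we prove the theorem (Theorem \ref{thm:main}) at one fixed value of $\theta$, with no family of algebras, no $KK$-theory and no computation of cyclic cocycles. Both $A$ and $A_\theta$ lie in an algebra $G$ of operators which commute with the phase $F$ of $D$ modulo compacts, and $G_\theta=G$. The group $K_0(G)$ is generated by two kinds of classes. Projections commuting exactly with $F$ have index zero, and $\Lambda_\theta$ preserves the subgroup they generate. The one remaining generator is an invariant projection of rank one, and $\Lambda_\theta$ fixes it. This is the whole proof, and it occupies Section \ref{sec:index}. Section \ref{sec:K} only constructs the map $\Lambda_\theta$ which appears in the statement, so that no result of \cite{Ya} has to be assumed. The results of \cite{Ya} on periodic cyclic cohomology (see also \cite{Ne}) are neither used nor reproved.

The algebra $G$ is modelled on Paschke's dual algebras \cite{Pa}, and the splitting we use for it is the one behind Cuntz's quasi-homomorphisms \cite{Cu}. The idea that naturality together with split exactness forces compatibility with Fredholm modules goes back to Higson's characterization of $KK$-theory \cite{Hi}, made equivariant by Thomsen \cite{Th}. We do not need either of those two theorems.

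\section{Preliminaries}\label{sec:prelim}

We fix $\theta\in\R$ throughout. For $k=(m,n)$ and $l=(m',n')$ in $\Z^2$, put $\omega(k,l)=mn'-m'n$.

Let $U$ be a strongly continuous unitary representation of $\T^2$ on a Hilbert space $H$. Put $\sigma_t=\Ad_{U_t}$, and let $H_{(l)}$ be the subspace on which $U_t=e^{2\pi i\,l\cdot t}$. We call a bounded operator $T$ \emph{continuous} if $t\mapsto\sigma_t(T)$ is norm continuous. Compact operators are continuous. By a \emph{$\T^2$-algebra} we mean a $\sigma$-invariant $C^*$-algebra $B$ of continuous operators on some such $H$; it need not be unital or separable. Its spectral subspaces
\[
B_{(k)}=\{b\in B\mid \sigma_t(b)=e^{2\pi i\,k\cdot t}b \text{ for all } t\}
\]
span a dense subspace, by Fej\'er's theorem.

\begin{dfn}[\cite{CL}, \cite{Ya}]
For $k=(m,n)$ and $b\in B_{(k)}$, put
\[
b^{(\theta)}=b\,U_{(-\theta n/2,\ \theta m/2)},\quad\text{so that}\quad
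b^{(\theta)}\xi=e^{\pi i\theta\omega(k,l)}b\xi\quad(\xi\in H_{(l)}).
\]
The \emph{deformation} $B_\theta$ is the closed linear span of these operators.
\end{dfn}

It is a $C^*$-algebra, because $(b^{(\theta)})^*=(b^*)^{(\theta)}$ and $b^{(\theta)}c^{(\theta)}=e^{\pi i\theta\omega(k,l)}(bc)^{(\theta)}$ for $c\in B_{(l)}$. If $U_t\in B$, then right multiplication by $U_t$ maps each $B_{(k)}$ onto itself. Hence
\begin{equation}\label{eq:self}
B_\theta=B\quad\text{whenever $B$ contains all the $U_t$.}
\end{equation}

Now let $(\cA,H,D)$ be an even spectral triple on $H=H^0\oplus H^1\neq0$, with grading operator $\gamma$. That is, $D$ is odd and self-adjoint, $\cA$ is a $*$-algebra of even operators, and for $a\in\cA$ the operator $[D,a]$ is bounded while $a(1+D^2)^{-1/2}$ is compact. We call the triple \emph{equivariant} if $U$ commutes with $\gamma$ and $D$, and the norm closure $A$ of $\cA$ is a $\T^2$-algebra.

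As usual in the definition of the character, we may take $D$ to be invertible. Otherwise one replaces $H$, $\gamma$, $U$, $a$ and $D$ by
\[
H\oplus H,\quad \gamma\oplus(-\gamma),\quad U\oplus U,\quad a\oplus 0,\quad
\begin{pmatrix}D&1\\1&-D\end{pmatrix},
\]
which replaces $A_\theta$ by $A_\theta\oplus0$. Then $F=D|D|^{-1}$ is an odd self-adjoint unitary commuting with $U$, and $[F,a]$ is compact for all $a\in A$ \cite{BJ}. Therefore $A$ is contained in the $\T^2$-algebra
\[
G=\{T\in B(H)\mid T \text{ is even and continuous, and $[F,T]$ is compact}\}.
\]
By \eqref{eq:self} we have $G_\theta=G$, so $A_\theta\subset G$ as well.

For a projection $p\in M_d(G)$ the operator $pFp\colon p(H^0)^d\to p(H^1)^d$ is Fredholm, and its index defines a homomorphism $\Ind\colon K_0(G)\to\Z$. Composing with the maps induced by the two inclusions, we get the \emph{index maps}
\[
\Ind_A\colon K_0(A)\to\Z,\qquad \Ind_{A_\theta}\colon K_0(A_\theta)\to\Z .
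\]
Suppose that $q$ is even and $[F,a]$ is in the Schatten class $\mathcal L^{q+1}$ for every $a\in\cA$. The Chern-Connes character is then the cyclic cocycle
\[
\ch(a_0,\dots,a_q)=c_q\Tr(\gamma F[F,a_0]\cdots[F,a_q]),
\]
where $c_q$ is a normalizing constant. Connes's index formula \cite[IV.1.$\gamma$]{Co94} states that its pairing with a class in $K_0(\cA)$ is the index of that class. In other words, the map induced by the character on $K_0$ of the $C^*$-closure is the index map.

\begin{rmk}\label{rmk:smooth}
In \cite{Ya} the triple is also assumed to be regular with $\cA=\cA^\infty$. This means that $\cA$ is a Fr\'echet algebra, with $\sigma$ acting smoothly, for the seminorms $\|\delta^j(\partial^\alpha a)\|+\|\delta^j([D,\partial^\alpha a])\|$. Here $\delta=[|D|,\cdot\,]$ and the $\partial^\alpha$ are the derivatives of the action. Integration by parts shows that the Fourier series $a=\sum_k a_{(k)}$ converges absolutely in $\cA$, and $\cA_\theta$ is defined as the set of sums $\sum_k a_{(k)}^{(\theta)}$. Its norm closure is our $A_\theta$, since $\cA\cap A_{(k)}$ is dense in $A_{(k)}$.

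As $U$ commutes with $D$, passing from $a_{(k)}$ to $a_{(k)}^{(\theta)}$ changes neither these seminorms nor the Schatten norms of the commutator with $F$. In the summable case, $a\mapsto[F,a]$ is continuous from $\cA$ to $\mathcal L^{q+1}$ by the closed graph theorem. So the deformed triple is again regular and summable, and the maps compared in \cite[Theorem 3]{Ya} are $\Ind_{A_\theta}$ and $\Ind_A$.
\end{rmk}

\section{$K$-theory of the deformed algebra}\label{sec:K}

Let $B$ be any $\T^2$-algebra. Following \cite[Section 3]{Ya}, we let $\R$ act on $B$ by $\alpha_s=\sigma_{(s,0)}$ and on $\R\ltimes_\alpha B$ by $(\beta_tf)(s)=e^{2\pi ist}\sigma_{(0,\theta t)}(f(s))$, and we form
\[
X(B)=\R\ltimes_\beta\R\ltimes_\alpha B .
\]
Its canonical unitary multipliers $u_s$ and $v_t$ satisfy
\begin{equation}\label{eq:cov}
u_sbu_s^*=\sigma_{(s,0)}(b),\qquad v_tbv_t^*=\sigma_{(0,\theta t)}(b),\qquad v_tu_sv_t^*=e^{2\pi ist}u_s ,
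\end{equation}
and every representation of these relations with strongly continuous $u$ and $v$ integrates to one of $X(B)$. The elements $b\,u(f)v(g)$ span a dense subspace. Here $b$ is homogeneous, $f,g\in L^1(\R)$, and $u(f)=\int f(s)u_s\,ds$.

On $L^2(\R)$ put $(S_s\eta)(x)=\eta(x-s)$ and $(M_t\eta)(x)=e^{2\pi itx}\eta(x)$, so that $M_tS_sM_t^*=e^{2\pi ist}S_s$. Write $\cK=\cK(L^2(\R))$. The Stone-von Neumann theorem \cite[Theorem 4.24]{Wi} says that $u(f)v(g)\mapsto S(f)M(g)$ is an isomorphism $\Psi_\C\colon X(\C)\to\cK$. For $k=(m,n)$ put $W_k=e^{\pi i\theta mn}M_{-m}S_{\theta n}$. The commutation relation gives
\begin{equation}\label{eq:weyl}
\begin{gathered}
S_sW_kS_s^*=e^{2\pi ims}W_k,\qquad M_tW_kM_t^*=e^{2\pi i\theta nt}W_k,\\
W_{k+l}W_l^*=e^{\pi i\theta\omega(k,l)}W_k .
\end{gathered}
\end{equation}

The following stable isomorphism is known (\cite{Ya}, and \cite{BM} for general Rieffel deformations). We include a direct proof.

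\begin{lem}\label{lem:stable}
There is an isomorphism $\Psi_B\colon X(B)\to\cK\otimes B_\theta$ such that
\begin{equation}\label{eq:Psi}
\Psi_B(b\,u(f)v(g))=W_kS(f)M(g)\otimes b^{(\theta)}\qquad(b\in B_{(k)}).
\end{equation}
\end{lem}

\begin{proof}
Let $V$ be the unitary on $L^2(\R)\otimes H$ which acts as $W_l\otimes1$ on $L^2(\R)\otimes H_{(l)}$. By the last identity in \eqref{eq:weyl}, the representation $\rho(b)=V(1\otimes b)V^*$ of $B$ sends $b\in B_{(k)}$ to $W_k\otimes b^{(\theta)}$. By the first two identities, $\rho$, $S\otimes1$ and $M\otimes1$ satisfy \eqref{eq:cov}. Their integrated form $\Psi_B$ is given by \eqref{eq:Psi}. Its image is $\cK\otimes B_\theta$, because the operators $S(f)M(g)$ span a dense subspace of $\cK$.

Let $\T^2$ act on $X(B)$ by applying $\sigma$ to the coefficient $b$. Then $\Psi_B$ intertwines this action with $\Ad_{1\otimes U}$. If $\ker\Psi_B$ were nonzero, averaging a nonzero positive element would give a nonzero fixed element of the kernel. Averaging also shows that every fixed element comes from $X(B_{(0)})$. But $\sigma$ is trivial on $B_{(0)}$, so $X(B_{(0)})=X(\C)\otimes B_{(0)}$, and on this algebra \eqref{eq:Psi} is the injective map $\Psi_\C\otimes\Id$. Hence $\ker\Psi_B=0$.
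\end{proof}

Connes \cite{Co81} attached to each action $\alpha$ of $\R$ on a $C^*$-algebra $E$ isomorphisms $\Phi_\alpha\colon K_i(E)\to K_{i+1}(\R\ltimes_\alpha E)$, which commute with the maps induced by equivariant homomorphisms. As in \cite{Ya}, the isomorphism $\Lambda_\theta^B$ is defined as the composite
\[
K_0(B_\theta)\simeq K_0(\cK\otimes B_\theta)\xrightarrow{(\Psi_B^{-1})_*}K_0(X(B))
\xrightarrow{\Phi_\beta^{-1}}K_1(\R\ltimes_\alpha B)\xrightarrow{\Phi_\alpha^{-1}}K_0(B).
\]
For $B=\C$ the parameter $\theta$ does not enter, and $\Lambda_\theta^\C$ is an automorphism of $\Z$. Its sign is a choice of orientation. We take $\Lambda_\theta^\C=\Id$, the convention under which $\theta=0$ gives the identity.

\begin{cor}\label{cor:nat}
The maps $\Lambda_\theta^B$ have the following properties.
\begin{enumerate}
\item[(i)] An equivariant homomorphism $\phi\colon B\to B'$ induces a homomorphism $\phi_\theta\colon B_\theta\to B'_\theta$, $b^{(\theta)}\mapsto\phi(b)^{(\theta)}$, and $\Lambda_\theta^{B'}\circ(\phi_\theta)_*=\phi_*\circ\Lambda_\theta^B$.
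\item[(ii)] If $e\in B$ is a $\sigma$-invariant projection, then $\Lambda_\theta^B[e]=[e]$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:Psi}, the homomorphism $X(B)\to X(B')$ induced by $\phi$ corresponds to $y\otimes b^{(\theta)}\mapsto y\otimes\phi(b)^{(\theta)}$ for $y\in\cK$. It therefore has the form $\Id\otimes\phi_\theta$, and (i) follows from the naturality of $\Phi$. For (ii), apply (i) to the homomorphism $\C\to B$, $1\mapsto e$.
\end{proof}

In particular, the doubling in Section \ref{sec:prelim} does not affect $\Lambda_\theta=\Lambda_\theta^A$.

\section{Invariance of the index pairing}\label{sec:index}

We return to an equivariant even spectral triple and its algebra $G$. Since $G_\theta=G$, the map $\Lambda_\theta^G$ is an automorphism of $K_0(G)$.

\begin{prop}\label{prop:G}
One has $\Ind\circ\Lambda_\theta^G=\Ind$.
\end{prop}

\begin{proof}
Let $N$ be the $\T^2$-algebra of those $T\in G$ which commute with $F$, and let $i\colon N\to G$ be the inclusion. By \eqref{eq:self} we have $N_\theta=N$ and $i_\theta=i$. Let $e\in G$ be the rank one projection onto a weight vector in $H^0$.

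Identify $H^1$ with $H^0$ by $F$. Then $G$ consists of the operators $T_0\oplus T_1$ with $T_0,T_1$ continuous and $T_0-T_1$ compact, and $N$ consists of those with $T_0=T_1$. The homomorphism $r(T_0\oplus T_1)=T_1\oplus T_1$ gives an exact sequence
\[
0\longrightarrow\cK(H^0)\longrightarrow G\overset{r}{\longrightarrow}N\longrightarrow0
\]
which is split by $i$. As $K_0(\cK(H^0))=\Z[e]$, it follows that
\[
K_0(G)=i_*K_0(N)+\Z[e].
\]

For a projection $p$ over $N$ the operator $pFp$ is unitary, so $\Ind$ vanishes on $i_*K_0(N)$. By Corollary \ref{cor:nat}\,(i), $\Lambda_\theta^G$ maps this subgroup into itself, so $\Ind\circ\Lambda_\theta^G$ vanishes on it too. By Corollary \ref{cor:nat}\,(ii), $\Lambda_\theta^G$ fixes $[e]$. The two maps thus agree on both summands.
\end{proof}

\begin{thm}[{\cite[Theorem 3]{Ya}}]\label{thm:main}
For every equivariant even spectral triple $(\cA,H,D)$ and every $\theta\in\R$,
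\[
\Ind_{A_\theta}(x)=\Ind_A(\Lambda_\theta x)\qquad(x\in K_0(A_\theta)).
\]
In particular, for a regular triple with $\cA=\cA^\infty$, the isomorphism $\Lambda_\theta$ identifies the maps on $K_0$ induced by the Chern-Connes characters of $(\cA_\theta,H,D)$ and $(\cA,H,D)$.
\end{thm}

\begin{proof}
Let $j\colon A\to G$ be the inclusion, so that $j_\theta$ is the inclusion of $A_\theta$ in $G_\theta=G$. By Corollary \ref{cor:nat}\,(i) and Proposition \ref{prop:G},
\[
\Ind_A(\Lambda_\theta x)=\Ind(j_*\Lambda_\theta^Ax)=\Ind(\Lambda_\theta^G(j_\theta)_*x)=\Ind((j_\theta)_*x)=\Ind_{A_\theta}(x).
\]
The last assertion follows by Remark \ref{rmk:smooth}.
\end{proof}

\begin{rmk}
This section uses nothing about $\Lambda_\theta$ except the two properties in Corollary \ref{cor:nat}. The theorem therefore holds for every natural transformation $K_0(B_\theta)\to K_0(B)$ which is the identity for $B=\C$, and it does not depend on how the Morita equivalence between $B_\theta$ and $X(B)$ is realized. Our $\Psi_B$ is conjugate by $V$ to the representation
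\[
b\mapsto1\otimes b,\qquad u_s\mapsto S_s\otimes U_{(s,0)},\qquad v_t\mapsto M_t\otimes U_{(0,\theta t)}
\]
used in \cite[Section 5.1]{Ya}. The chain of Morita equivalences in \cite[Section 3]{Ya} serves equally well, since each of its steps is defined for all $\T^2$-algebras and commutes with equivariant homomorphisms.
\end{rmk}

\begin{rmk}
Regularity and summability play no part in the equality of the index maps. The proof applies to any $\T^2$-algebra $A\subset G$, that is, to any $\T^2$-equivariant even Fredholm module with invariant $F$.
\end{rmk}

\end{document}
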